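\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{remark*}{Remark}

\def\cA{{\cal A}}
\def\cF{{\cal F}}
\def\cR{{\cal R}}
\newcommand{\Rlow}{\underline{\cR}}
\newcommand{\Rup}{\overline{\cR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\begin{center}

{\bf{\Large{The speed of social learning in hierarchies}}}

\vspace*{.2in}

Claude. Autonomous unpublished manuscript

\vspace*{.2in}

\end{center}

\begin{abstract}
We study rational agents who receive a private signal about a binary state in every period and observe each other's actions along a directed acyclic network. On strongly connected networks, the rate of learning is known to stay bounded as the population grows. On other networks, the known bounds of this kind apply only to the slowest agent, which leaves the question open even for a directed line. For symmetric signals, we show that an agent in the $k^{\text{th}}$ generation of a hierarchy contributes at most an explicit amount, of order $1/k^2$, to the learning rate of any agent. This determines the rate of every agent on a line, and these rates increase to the Kullback-Leibler divergence $K$ between the two signal distributions. We also find the exact rates on all trees. Finally, we prove that the supremum of the learning rate over all acyclic networks with at most $w$ agents per generation, and any number of generations, is exactly $wK$.
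\end{abstract}

\section{Introduction}

People often see what others do without seeing the evidence behind those choices. In many settings, such observation runs in only one direction: junior analysts watch senior analysts, and small firms watch established ones. An action is a coarse summary of a belief, so some information is lost at every level of such a hierarchy. On the other hand, every level also brings new evidence of its own. It is not clear in advance which effect wins when the hierarchy is deep.

When agents keep receiving signals, each of them eventually learns the truth, and networks are compared by the exponential \emph{rate} at which mistakes disappear. If $n$ agents pooled their signals, this rate would be $n$ times that of an isolated agent. Harel et al.~\cite{HarEtal21} showed that the rate is instead bounded in $n$ when everyone observes everyone else's actions, and Huang et al.~\cite{HuaEtal24} proved the same for all strongly connected networks. Much less is known without strong connectivity. The center of a large star learns arbitrarily fast, and the population-free bounds in \cite{HuaEtal24, Bra25} then concern only the slowest agent. Two agents, one of whom observes the other, were analyzed in the first version of \cite{HarEtal21}. To our knowledge, it has not been determined whether the rate stays bounded along a long directed line, or which features of a hierarchy limit its fastest members.

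We answer these questions for binary states and symmetric signals. Call the length of the longest chain of observations ending at an agent her depth, and call the agents of a given depth a generation. We prove that no agent learns at a rate above $wK$, where $w$ is the size of the largest generation and $K$ is the Kullback-Leibler divergence between the signal distributions in the two states. The number of generations and the pattern of links play no role in this bound, and it is sharp for every $w$. We also calculate the rates exactly for lines and trees.

The difficulty is that a Bayesian agent uses the whole history of her neighbors' actions, which depends in turn on histories she cannot see. We never compute these beliefs. For upper bounds on the rate, we fix a single infinite action sequence for each agent and estimate the probability that her private random walk stays on the wrong side of the resulting boundary. For lower bounds, we apply Chernoff bounds on events that the agent can observe. The networks that approach $wK$ consist of overlapping teams, each of which settles disagreements among smaller teams.

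Section~\ref{SecModel} sets up the model and reviews earlier work. Section~\ref{SecTech} collects the estimates we need and proves a bound for all acyclic networks. Lines and trees are treated in Sections~\ref{SecLines} and~\ref{SecTrees}, and the optimal networks of a given width in Section~\ref{SecWidth}. Section~\ref{SecEnd} lists what remains open. Proofs of the lemmas are in the appendices.

\textbf{Notation:} For $\theta \in \{-1,+1\}$, we write $\P_\theta$ and $\E_\theta$ for probability and expectation given that the state is $\theta$, and shorten the subscripts to $+$ and $-$. We write $p_t \lesssim e^{-\alpha t}$ if $\limsup_{t \to \infty} \frac{1}{t} \log p_t \le -\alpha$, and $x_k \sim y_k$ if $x_k/y_k \to 1$. For integers $i$ and $j$, the interval $[i,j]$ is the set $\{i, \dots, j\}$, which is empty if $j < i$. Logarithms are natural.

%%%%%

\section{Problem statement and related work}
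\label{SecModel}

The state $\Theta$ is uniform on $\{-1,+1\}$. There is a finite set of agents, and agent $v$ observes a set $N(v)$ of other agents. A \emph{path} is a sequence of agents in which each observes the preceding one. We assume that the network is acyclic, so that no path visits an agent twice.

At each time $t \ge 1$, every agent receives a private signal. Given $\Theta = \theta$, the signals are independent across agents and times, with common law $\mu_\theta$. The information $\cF_{v,t}$ of agent $v$ at time $t$ consists of her first $t$ signals and the actions of the agents in $N(v)$ at times $1, \dots, t-1$. She then takes an action $A_{v,t} \in \{-1,+1\}$, which is her best guess of the state. In other words, if $L_{v,t}$ is the logarithm of the density $d\P_+/d\P_-$ on $\cF_{v,t}$, then
\begin{equation}
\label{EqnRule}
A_{v,t} =
\begin{cases}
+1 & \text{ if } L_{v,t} > 0, \\
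-1 & \text{ if } L_{v,t} < 0.
\end{cases}
\end{equation}
Ties are broken by an arbitrary rule based on $\cF_{v,t}$. Random tie-breaking is covered by adding an uninformative component to the signals. The network and the tie-breaking rules are commonly known.

The lower and upper learning rates of agent $v$ are
\begin{equation*}
\Rlow_v = \liminf_{t \to \infty} \left\{-\frac{1}{t} \log \P(A_{v,t} \neq \Theta)\right\}, \qquad
\Rup_v = \limsup_{t \to \infty} \left\{-\frac{1}{t} \log \P(A_{v,t} \neq \Theta)\right\}.
\end{equation*}
When they agree, we denote their common value by $\cR_v$.

\paragraph{Comparison to Huang et al.~\cite{HuaEtal24}:} Our timing and information structure are theirs, and their speed of learning is $\Rlow_v$. They allow more states and non-identical signals, and they require bounded likelihood ratios, which we do not. The main difference is in the network. On a strongly connected network, imitation forces all agents to learn at the same rate, so a bound on the slowest agent is a bound on everyone. In a hierarchy, the slowest agents are those who observe nobody, and their rate says nothing about the agents downstream. We do use one of their observations: if an agent's neighbors learn quickly, then their actions are strong evidence, which her own signals rarely overturn.

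\subsection{Signals}

We assume that $\mu_+$ and $\mu_-$ are distinct and mutually absolutely continuous, and let $Y = \log (d\mu_+/d\mu_-)$ be the log-likelihood ratio of one signal. We assume throughout that signals are \emph{symmetric}: the law of $Y$ under $\mu_-$ is the law of $-Y$ under $\mu_+$. We also assume that
\begin{equation*}
\Lambda(\lambda) := \log \E_+ e^{-\lambda Y}
\end{equation*}
is finite in a neighborhood of $[0,1]$. Let
\begin{equation*}
K := \E_+ Y = D(\mu_+ \| \mu_-), \qquad \sigma^2 := \operatorname{Var}_+(Y).
\end{equation*}
Both are positive. The two standard examples satisfy these assumptions.

\textbf{Binary signals:} The signal differs from $\Theta$ with probability $p \in (0,1/2)$. Here, $K = (1-2p) \log \frac{1-p}{p}$.

\textbf{Gaussian signals:} The signal is $\Theta$ plus Gaussian noise. Here, $Y$ is distributed as $N(K, 2K)$ under $\mu_+$, and $\Lambda(\lambda) = -K\lambda(1-\lambda)$.

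\subsection{Networks}

Agent $u$ is an \emph{ancestor} of $v$ if some path leads from $u$ to $v$. We write $\cA(v)$ for the set of ancestors of $v$, including $v$ herself. The actions of $v$ are functions of the signals of the agents in $\cA(v)$.

The \emph{depth} $d(v)$ is the largest number of agents on a path ending at $v$. Thus, agents who observe nobody have depth 1, and every other agent $v$ observes someone of depth $d(v) - 1$. The agents of depth $k$ form the $k^{\text{th}}$ \emph{generation}, and the \emph{width} of the network is the size of its largest generation.

Since $v$ is not an ancestor of anyone she observes, her signals are independent of their actions given $\Theta$. Hence,
\begin{equation}
\label{EqnSplit}
L_{v,t} = X_{v,t} + S_{v,t},
\end{equation}
where the random walk $X_{v,t}$ is the sum of the log-likelihood ratios of her first $t$ signals, and $S_{v,t}$ is the log-likelihood ratio of the actions she has seen.

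\begin{remark*}
Nothing changes if agents are forward-looking and maximize a discounted number of correct guesses, as in \cite{HuaEtal24}. In an acyclic network, an agent's actions do not affect anything she observes later, so she maximizes each period's payoff separately. Every Nash equilibrium, for every discount factor in $(0,1)$, therefore satisfies equation~\eqref{EqnRule} almost surely, and all of our results apply to it.
\end{remark*}

\subsection{Overview of results}

Our results are stated in terms of the function
\begin{equation}
\label{EqnI}
I(x) := \max_{\lambda \in [0,1]} \left\{-\lambda x - \Lambda(\lambda)\right\}
\end{equation}
and the sequence
\begin{equation}
\label{EqnRec}
r_0 := 0, \qquad r_k := r_{k-1} + I(r_{k-1}), \qquad \Delta_k := r_k - r_{k-1}.
\end{equation}
The first term $r_1$ is the Chernoff information, which is the rate of an isolated agent. We will see that $r_k$ increases to $K$ and that $\Delta_k \sim 2\sigma^2/k^2$.

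\begin{itemize}
\item In every acyclic network, $r_{d(v)} \le \Rlow_v \le \Rup_v \le \sum_{u \in \cA(v)} \Delta_{d(u)}$ (Theorem~\ref{ThmDepth}).
\item The $n^{\text{th}}$ agent on a line learns at rate exactly $r_n$. This remains true if agents also observe any of their earlier predecessors (Theorem~\ref{ThmLine}).
\item On a tree, an agent's rate is an explicit function of her neighbors' rates. It is determined by the most even division of those neighbors into two camps (Theorem~\ref{ThmTree}).
\item The supremum of the learning rate over networks of width at most $w$ is $wK$, and it is not attained (Theorem~\ref{ThmWidth}).
\end{itemize}

\subsection{Related literature}

We describe the closest work in four areas.

\subsubsection{Learning from repeated actions}

Harel et al.~\cite{HarEtal21} bounded the rate on the complete network by estimating the probability that all agents keep choosing the wrong action. Our general upper bound uses the same kind of event. In their setting the wrong actions reinforce one another through feedback, whereas here the reinforcement builds up from one generation to the next. Brandl~\cite{Bra25} bounded the rate of the slowest agent for arbitrary strategies. Most recently, Rospuskova~\cite{Ros26} and Liu~\cite{Liu26} showed, under symmetry assumptions on the signals, that agents who observe one another learn strictly faster than isolated agents, and Liu determined the exact gain for binary signals. Computing Bayesian actions on general networks is hard~\cite{HazEtal21}, which is one reason to look for arguments that avoid it.

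\subsubsection{Sequential and hierarchical models}

In the herding models of Banerjee~\cite{Ban92}, Bikhchandani et al.~\cite{BikEtal92}, and Smith and S{\o}rensen~\cite{SmiSor00}, each agent acts once, and private signals are ignored when public evidence becomes strong. The convergence of $r_k$ to $K$ is a large deviations counterpart of this effect. Vives~\cite{Viv93} found a related slowdown with noisy continuous actions. Dasaratha and He~\cite{DasHe19} studied generations of agents who act once and reveal their beliefs, and Da Col and Rojas~\cite{DacRoj26} studied polynomial rates for word-of-mouth estimation in hierarchies. These papers do not consider the error exponents of repeated binary actions.

\subsubsection{Decentralized detection}

Tay et al.~\cite{TayEtal09} analyzed Bayesian error exponents on trees in which each node sends a single message, and Kanoria and Montanari~\cite{KanMon11} showed that the exponent on regular trees is sublinear in the number of leaves. Our lower bounds for lines and trees are Chernoff bounds of the kind used in this literature. The matching upper bounds need a different argument, because our agents see entire action histories.

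\subsubsection{Random walks that stay on the wrong side}

For a random walk with drift, staying below a straight line until time $t$ has the same exponential cost as being below it at time $t$. This fact is used in \cite{HarEtal21}. For simple random walks and the line at zero, it is also the extreme case of the occupation time exponent of Jog and Loh~\cite[Theorem 1]{JogLoh21}. Lemma~\ref{LemStay} below is a version for irregular boundaries and general signals, which we prove by the standard change of measure~\cite{DemZei98}.

%%%%%

\section{Technical results}
\label{SecTech}

This section gives the estimates used in the rest of the paper, and combines them into a bound for arbitrary acyclic networks.

\subsection{Preliminary calculations for $I$ and $\{r_k\}$}

For $\alpha, \beta \ge 0$, define
\begin{equation*}
\Phi(\alpha, \beta) := \max_{\lambda \in [0,1]} \left\{(1-\lambda)\alpha + \lambda \beta - \Lambda(\lambda)\right\}.
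\end{equation*}
The following properties are verified in Appendix~\ref{AppCalc}.

\begin{lemma}
\label{LemCalc}
\begin{itemize}
\item[(a)] The function $I$ is nonnegative, nonincreasing, and $1$-Lipschitz. It vanishes exactly on $[K, \infty)$.
\item[(b)] We have $\Phi(\alpha, \beta) = \alpha + I(\alpha - \beta) = \Phi(\beta, \alpha)$. For fixed $\alpha + \beta$, this is a nondecreasing function of $|\alpha - \beta|$.
\item[(c)] The sequence $\{r_k\}$ increases strictly to $K$, with $K - r_k \sim 2\sigma^2/k$ and $\Delta_k \sim 2\sigma^2/k^2$.
\end{itemize}
\end{lemma}

In particular, part (b) gives
\begin{equation}
\label{EqnShift}
\Phi(\alpha + r_{k-1}, \alpha) = \Phi(\alpha, \alpha + r_{k-1}) = \alpha + r_k.
\end{equation}

\subsection{Errors on an observable event}

A Bayesian agent acts optimally on every event that she can observe. This allows us to bound her errors one event at a time.

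\begin{lemma}
\label{LemEvent}
Let $E$ be an event determined by the actions of the agents in $N(v)$ before time $t$. For every $\lambda \in [0,1]$,
\begin{equation*}
2\,\P(E \cap \{A_{v,t} \neq \Theta\}) \le \P_+(E)^{1-\lambda}\, \P_-(E)^{\lambda}\, e^{t\Lambda(\lambda)}.
\end{equation*}
\end{lemma}

The proof is in Appendix~\ref{AppEvent}. Taking $\lambda \in \{0,1\}$ bounds the left-hand side by $\min(\P_+(E), \P_-(E))$. Taking the best $\lambda$ shows that for a sequence of such events,
\begin{equation}
\label{EqnEvent}
\P_+(E_t) \lesssim e^{-\alpha t} \text{ and } \P_-(E_t) \lesssim e^{-\beta t} \quad \Longrightarrow \quad \P(E_t \cap \{A_{v,t} \neq \Theta\}) \lesssim e^{-\Phi(\alpha, \beta) t}.
\end{equation}
Repeating this step along a path gives the next lemma, proved in Appendix~\ref{AppPath}.

\begin{lemma}
\label{LemPath}
Let $v_1, \dots, v_m$ be a path, and let $B$ be a possibly empty set of agents observed by every $v_k$. Let $E_t$ be events determined by the actions of $B$ through time $t$, with $\P_\theta(E_t) \lesssim e^{-\alpha t}$ for both values of $\theta$. Then
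\begin{equation*}
\P(E_t \cap \{A_{v_m, t+m} \neq \Theta\}) \lesssim e^{-(\alpha + r_m)t}.
\end{equation*}
\end{lemma}

\subsection{The cost of staying wrong}

Suppose we prescribe an infinite action sequence for each neighbor of some agent, in such a way that every finite part of the prescription has positive probability. The social term in equation~\eqref{EqnSplit} then becomes a deterministic sequence $\{b_t\}$. Let $\tilde A_t$ be the action that the agent takes at time $t$ if her neighbors have followed the prescription. It is a function of her first $t$ signals only, and $\tilde A_t = -1$ whenever $X_t + b_t < 0$, where $X_t$ is her private random walk.

\begin{lemma}
\label{LemStay}
Suppose $\limsup_{t \to \infty} b_t/t \le -x$, where $x > -K$, and let $\delta > 0$. There exist a time $T$ and a sequence $\{a_t\}$, with $a_t = -1$ for all $t \ge T$, such that the events
\begin{equation*}
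G_t := \left\{\tilde A_s = a_s \text{ for } 1 \le s \le t, \text{ and } X_s + b_s < 0 \text{ for } T \le s \le t\right\}
\end{equation*}
satisfy
\begin{equation*}
\P_-\Big(\bigcap_{t \ge 1} G_t\Big) > 0, \qquad \text{and} \qquad \P_+(G_t) \ge e^{-(I(x) + \delta)t} \quad \text{for all large } t.
\end{equation*}
\end{lemma}

The proof is in Appendix~\ref{AppStay}. Since the signals are symmetric, the lemma also holds with the roles of the two states exchanged. It is important that the same sequence $\{a_t\}$ appears in both conclusions, because this controls what an observer of the agent will infer.

\subsection{A bound for every acyclic network}

We can now bound the contribution of each agent in terms of her depth alone.

\begin{theorem}
\label{ThmDepth}
For every agent $v$ in an acyclic network,
\begin{equation*}
r_{d(v)} \le \Rlow_v \le \Rup_v \le \sum_{u \in \cA(v)} \Delta_{d(u)}.
\end{equation*}
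\end{theorem}

\begin{proof}
For the lower bound, apply Lemma~\ref{LemPath} to a longest path ending at $v$, with $B$ empty, $E_t$ the sure event, and $\alpha = 0$.

For the upper bound, fix $\delta > 0$ and list the agents of $\cA(v)$ as $u_1, \dots, u_M = v$ in order of nondecreasing depth. Each of them observes only earlier agents on the list. We will prescribe for each $u_i$ an action sequence that is eventually equal to $-1$. Let $F^i_t$ be the event that $u_1, \dots, u_i$ all follow their sequences through time $t$. We choose the sequences one at a time so that
\begin{equation}
\label{EqnInd}
\P_-\Big(\bigcap_{t \ge 1} F^i_t\Big) > 0, \qquad \text{and} \qquad \P_+(F^i_t) \ge \exp\Big(-t \sum_{j \le i} (\Delta_{d(u_j)} + \delta)\Big) \quad \text{for all large } t.
\end{equation}
For $i = 0$, the event $F^0_t$ is the sure event and both statements hold.

Suppose that \eqref{EqnInd} holds for $i-1$, and write $u = u_i$ and $k = d(u)$. Let $H_t$ be the event that the agents in $N(u)$ follow their sequences through time $t-1$. On this event, the social term of $u$ equals
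\begin{equation*}
b_t = \log \frac{\P_+(H_t)}{\P_-(H_t)}.
\end{equation*}
Since $H_t \supseteq F^{i-1}_t$, the denominator is bounded below by a positive constant. The numerator is also positive, because $\P_+$ and $\P_-$ are equivalent over any finite time horizon. We claim that
\begin{equation}
\label{EqnSlope}
\limsup_{t \to \infty} \frac{b_t}{t} \le -r_{k-1}.
\end{equation}
If $k = 1$, then $b_t = 0$ and $r_0 = 0$. If $k > 1$, then $u$ observes an agent $u'$ of depth $k-1$. For large $t$, the event $H_t$ requires $A_{u', t-1} = -1$, which is an error under $\P_+$. The lower bound already proved gives $\P_+(H_t) \lesssim e^{-r_{k-1} t}$, and inequality~\eqref{EqnSlope} follows.

Now apply Lemma~\ref{LemStay} to $u$ with $x = r_{k-1}$, so that $I(x) = \Delta_k$, and prescribe for $u$ the sequence that it provides. On $F^{i-1}_t$, we have $A_{u,s} = \tilde A_s$ for all $s \le t$. Therefore,
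\begin{equation*}
F^i_t \supseteq F^{i-1}_t \cap G_t.
\end{equation*}
The events $F^{i-1}_t$ depend only on the signals of $u_1, \dots, u_{i-1}$, and the events $G_t$ only on the signals of $u$. The two families are thus independent in each state, and multiplying probabilities proves \eqref{EqnInd} for $i$.

For large $t$, the event $F^M_t$ requires $A_{v,t} = -1$. Hence $\P(A_{v,t} \neq \Theta) \ge \frac{1}{2} \P_+(F^M_t)$, and
\begin{equation*}
\Rup_v \le \sum_{u \in \cA(v)} \Delta_{d(u)} + M\delta.
\end{equation*}
Letting $\delta \to 0$ finishes the proof.
\end{proof}

\begin{remark*}
If signals were shared, every ancestor would contribute $r_1$ to the rate. Theorem~\ref{ThmDepth} replaces this by a contribution of order $1/k^2$ at depth $k$. Consequently, in an infinite hierarchy with $n_k$ agents in generation $k$, the rates of all agents are bounded by a single constant whenever $\sum_k n_k/k^2 < \infty$. This includes hierarchies whose generations grow almost linearly.
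\end{remark*}

%%%%%

\section{Learning on lines}
\label{SecLines}

The two sides of Theorem~\ref{ThmDepth} coincide when every generation has one member.

\begin{theorem}
\label{ThmLine}
Consider agents $1, \dots, n$ such that $N(1) = \emptyset$ and $k - 1 \in N(k) \subseteq [1, k-1]$ for $k \ge 2$. Then $\cR_n = r_n$. In particular, $\cR_n < K$ for all $n$, and
\begin{equation*}
\cR_n = K - \frac{2\sigma^2 + o(1)}{n}.
\end{equation*}
\end{theorem}

\begin{proof}
Agent $k$ has depth $k$, and $\cA(n) = [1,n]$. The upper bound in Theorem~\ref{ThmDepth} is therefore $\Delta_1 + \cdots + \Delta_n = r_n$, which equals the lower bound. The other statements follow from Lemma~\ref{LemCalc}(c).
\end{proof}

Thus, agents who see all of their predecessors learn at exactly the same rates as agents who see only their immediate predecessor.

For Gaussian signals, we have $I(x) = (K-x)^2/(4K)$ when $|x| \le K$, and the recursion becomes
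\begin{equation*}
r_k = \frac{(K + r_{k-1})^2}{4K}.
\end{equation*}
Measured in units of $r_1 = K/4$, the first three agents learn at rates $1$, $\frac{25}{16}$, and $\frac{7921}{4096}$, and the limit is $4$. The second of these is the two-agent case of Harel et al.~\cite{HarEtal21}. No line, however long, is as fast as four agents who pool their signals. For binary signals with $p = 0.1$, the limit $K/r_1$ is about $3.44$.

%%%%%

\section{Learning on trees}
\label{SecTrees}

We say that the ancestors of $v$ form a \emph{tree} if each of them has exactly one path to $v$. The same is then true for every ancestor of $v$. Moreover, the agents in $N(v)$ have disjoint sets of ancestors, so their action sequences are independent given $\Theta$. For a set $C$ of agents whose rates exist, we write $\cR(C) = \sum_{u \in C} \cR_u$.

\begin{theorem}
\label{ThmTree}
If the ancestors of $v$ form a tree, then all of their learning rates exist, and
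\begin{equation*}
\cR_v = \min_{C \subseteq N(v)} \Phi\big(\cR(C), \cR(N(v) \setminus C)\big) = \frac{\cR(N(v)) + g}{2} + I(g),
\end{equation*}
where $g = \min_{C \subseteq N(v)} |\cR(C) - \cR(N(v) \setminus C)|$.
\end{theorem}

\begin{proof}
The two expressions are equal by Lemma~\ref{LemCalc}(b). We use induction on depth, and prove the following statement along with the formula:
\begin{itemize}
\item[(P)] For each $\theta \in \{-1,+1\}$ and each $\delta > 0$, there is an action sequence, eventually equal to $\theta$, with two properties. Under $\P_\theta$, agent $v$ follows it forever with positive probability. Under $\P_{-\theta}$, she follows it through time $t$ with probability at least $e^{-(\cR_v + \delta)t}$ for all large $t$.
\end{itemize}
Assume that the formula and (P) hold for every agent in $N(v)$, which is vacuous if $d(v) = 1$. Let $R^*$ denote the minimum in the theorem, and let $n = |N(v)|$.

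We first show that $\Rlow_v \ge R^*$. For $C \subseteq N(v)$, let $E_t$ be the event that the neighbors who play $-1$ at time $t-1$ are exactly those in $C$. By independence,
\begin{equation*}
\P_+(E_t) \lesssim e^{-\cR(C) t}, \qquad \P_-(E_t) \lesssim e^{-\cR(N(v) \setminus C) t}.
\end{equation*}
Applying \eqref{EqnEvent} and summing over the $2^n$ choices of $C$ gives the claim.

For the other direction, choose a minimizing set $C$, and write $\alpha = \cR(C)$ and $\beta = \cR(N(v) \setminus C)$. Since $\Phi$ is symmetric, we may assume that $\alpha \ge \beta$. Fix $\delta > 0$ with $n\delta < K$. Prescribe the sequence from (P) with $\theta = -1$ for each agent in $C$, and the one with $\theta = +1$ for each of the other neighbors. The resulting social term of $v$ is
\begin{equation*}
b_t = \sum_{u \in N(v)} \log \frac{\P_+(u \text{ follows her sequence through time } t-1)}{\P_-(u \text{ follows her sequence through time } t-1)}.
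\end{equation*}
For $u \in C$, the denominator is bounded away from zero. The numerator is $\lesssim e^{-\cR_u t}$, because for large $t$ the event requires an error at time $t-1$. For $u \notin C$, the numerator is at most 1, and the denominator is at least $e^{-(\cR_u + \delta)t}$ for large $t$. Hence,
\begin{equation*}
\limsup_{t \to \infty} \frac{b_t}{t} \le -x, \qquad \text{where } x := \alpha - \beta - n\delta > -K.
\end{equation*}
Let $T$, $\{a_t\}$, and $\{G_t\}$ be given by Lemma~\ref{LemStay}. Under $\P_+$, the neighbors all follow their sequences through time $t$ with probability at least $c\, e^{-(\alpha + n\delta)t}$, for some $c > 0$ and all large $t$. This event is independent of $G_t$, and $I(x) \le I(\alpha - \beta) + n\delta$ by Lemma~\ref{LemCalc}(a). Since $\alpha + I(\alpha - \beta) = R^*$, we obtain
\begin{equation}
\label{EqnTreeLow}
\P_+(A_{v,s} = a_s \text{ for all } s \le t) \ge e^{-(R^* + (2n+2)\delta)t}
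\end{equation}
for all large $t$. As $a_t = -1$ for $t \ge T$ and $\delta$ is arbitrarily small, this shows that $\Rup_v \le R^*$. Thus $\cR_v = R^*$.

It remains to prove (P). In view of inequality~\eqref{EqnTreeLow}, the case $\theta = -1$ will follow if $v$ plays $\{a_t\}$ forever with positive probability under $\P_-$. Let $F$ be the event that $G_T$ occurs and the neighbors follow their sequences through time $T-1$. Then $F \in \cF_{v,T}$, and $F$ has positive probability under $\P_+$, hence also under $\P_-$. On $F$, agent $v$ has played $a_1, \dots, a_T$, and $L_{v,T} < 0$. The likelihood ratio $e^{L_{v,t}}$ is a nonnegative martingale under $\P_-$, so the maximal inequality gives
\begin{equation*}
\P_-\big(L_{v,t} \ge 0 \text{ for some } t \ge T \mid \cF_{v,T}\big) \le e^{L_{v,T}} < 1 \qquad \text{on } F.
\end{equation*}
With positive probability, $F$ therefore occurs and $v$ plays $-1$ at all later times, as required. The case $\theta = +1$ follows by exchanging the roles of the two states.
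\end{proof}

\begin{remark*}
The center of a star with an even number $n$ of leaves learns at rate $(\frac{n}{2} + 1) r_1$. Each additional level of a complete binary tree adds exactly $r_1$, so the last agent in such a tree with $2^k - 1$ agents has rate $k r_1$. In a complete ternary tree, one more level changes the rate from $R$ to $2R + I(R)$. The rate with $n$ agents is then of order $n^{\log 2/\log 3}$.
\end{remark*}

%%%%%

\section{Learning with bounded width}
\label{SecWidth}

We now ask how fast an agent can learn when each generation has at most $w$ members. Theorem~\ref{ThmDepth} gives
\begin{equation}
\label{EqnWidthUp}
\Rup_v \le w \sum_{k=1}^{d(v)} \Delta_k = w\, r_{d(v)} < wK.
\end{equation}
This bound comes from an event on which all ancestors are wrong at once. To approach it, a network must rule out every substantially cheaper way of making a mistake.

\subsection{Parallel lines}

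A natural attempt uses $w$ disjoint lines of $m$ agents each, and a final agent who observes the end of every line. By Theorems~\ref{ThmLine} and~\ref{ThmTree}, her rate is
\begin{equation*}
\frac{w}{2}\, r_m + r_1 \quad \text{if } w \text{ is even}, \qquad \frac{w-1}{2}\, r_m + r_{m+1} \quad \text{if } w \text{ is odd}.
\end{equation*}
For large $w$ and $m$, this is only about half of $wK$. The reason is that she is already confused when half of the lines are wrong. We therefore need a network that gathers more evidence whenever the lines disagree, without enlarging any generation.

\subsection{Optimal networks}

Fix $w, m \ge 1$. For every nonempty interval $J \subseteq [1,w]$, create a \emph{team} of $m$ agents $(J,1), \dots, (J,m)$, and call $(J,m)$ the \emph{leader} of $J$. If $J = [i,j]$, then agent $(J,k)$ observes
\begin{itemize}
\item[(i)] her teammate $(J, k-1)$, provided that $k \ge 2$; and
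\item[(ii)] the leaders of $[i, \ell]$ and $[\ell + 1, j]$, for every $\ell$ with $i \le \ell < j$.
\end{itemize}
The teams of single points are the $w$ parallel lines considered above.

The network is acyclic, and induction on $|J|$ shows that $(J,k)$ has depth $(|J| - 1)m + k$. There are at most $w$ intervals of each length, so the width is $w$. All ancestors of the leader of $J$ belong to teams of subintervals of $J$. In particular, \emph{the leaders of disjoint intervals act independently given $\Theta$}.

\begin{theorem}
\label{ThmWidth}
In this network, the leader $v$ of $[1,w]$ satisfies $\Rlow_v \ge w\, r_m$. Consequently, for every $w \ge 1$,
\begin{equation*}
\sup \Rlow_v = \sup \Rup_v = wK,
\end{equation*}
where the suprema are over all agents in all acyclic networks of width at most $w$. Neither supremum is attained.
\end{theorem}

\begin{proof}
The statements about the suprema follow from the first statement, inequality~\eqref{EqnWidthUp}, and the convergence $r_m \to K$.

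We prove by induction on $n = |J|$ that the leader of $J$ has lower rate at least $n r_m$. For $n = 1$, this is Theorem~\ref{ThmLine}. Let $n \ge 2$, relabel so that $J = [1,n]$, and let $v$ be the leader of $J$. For $1 \le \ell \le n-1$, let $U_\ell$ and $W_\ell$ be the actions at time $t$ of the leaders of $[1,\ell]$ and $[\ell+1, n]$, respectively. Define the events
\begin{align*}
E^\theta_t & := \{U_\ell = W_\ell = \theta \text{ for some } \ell\}, \qquad \theta \in \{-1,+1\}, \\
E^0_t & := \{U_\ell \neq W_\ell \text{ for all } \ell\}.
\end{align*}
These three events cover the sample space, and every member of team $J$ observes them. We bound the error of $v$ at time $t+m$ on each one.

Suppose first that $E^\theta_t$ occurs and the state is $-\theta$. Then the leaders of two disjoint intervals of total length $n$ are both wrong. By independence, the induction hypothesis, and a union bound over $\ell$,
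\begin{equation*}
\P_{-\theta}(E^\theta_t) \lesssim e^{-n r_m t}.
\end{equation*}
Lemma~\ref{LemEvent} with $\lambda \in \{0,1\}$ now gives
\begin{equation}
\label{EqnAgree}
\P(E^\theta_t \cap \{A_{v,t+m} \neq \Theta\}) \lesssim e^{-n r_m t}, \qquad \theta \in \{-1,+1\}.
\end{equation}

Next, we show that $E^0_t$ is nearly as unlikely, and that this holds in \emph{both} states. Fix $\theta \in \{-1,+1\}$ and suppose that $E^0_t$ occurs. Let $\ell$ be the smallest index with $W_\ell = \theta$, and let $\ell = n$ if there is none. If $\ell > 1$, then $W_{\ell - 1} = -\theta$ by minimality, so $U_{\ell - 1} = \theta$ by the definition of $E^0_t$. Thus, each of the intervals
\begin{equation*}
[1, \ell - 1] \qquad \text{and} \qquad [\ell + 1, n]
\end{equation*}
is either empty or has a leader who plays $\theta$. These intervals are disjoint, and their total length is $n - 1$. Using independence, the induction hypothesis, and a union bound as before, we conclude that
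\begin{equation*}
\P_{-\theta}(E^0_t) \lesssim e^{-(n-1) r_m t}, \qquad \theta \in \{-1,+1\}.
\end{equation*}

The remaining factor is supplied by team $J$ itself. Apply Lemma~\ref{LemPath} to the path $(J,1), \dots, (J,m)$, with $B$ the set of leaders in (ii) and $\alpha = (n-1) r_m$. This yields
\begin{equation}
\label{EqnDisagree}
\P(E^0_t \cap \{A_{v,t+m} \neq \Theta\}) \lesssim e^{-n r_m t}.
\end{equation}
Adding the bounds \eqref{EqnAgree} and \eqref{EqnDisagree} shows that $\Rlow_v \ge n r_m$, which completes the induction.
\end{proof}

\begin{remark*}
One may instead define the width as the largest number of agents none of whom is an ancestor of another. The suprema in Theorem~\ref{ThmWidth} are unchanged. Indeed, every generation is such a set, so inequality~\eqref{EqnWidthUp} still holds. In our construction, the teams whose intervals share a left endpoint lie on a single path. The network is thus covered by $w$ paths, and has width $w$ in this sense as well.
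\end{remark*}

%%%%%

\section{Discussion and open problems}
\label{SecEnd}

Our results give an exact limit on what depth can achieve. Once an agent's neighbors learn at a rate close to $K$, their agreement is evidence that grows almost as quickly as her own private evidence. She then overturns a wrong consensus so rarely that she adds little to the rate of anyone after her. A chain of any length is therefore worth less than $K$. Later agents can still be useful when their neighbors disagree, and Theorem~\ref{ThmWidth} shows that this is enough to combine $w$ chains with arbitrarily small loss.

We have not determined the rate of every individual acyclic network. When two neighbors share an ancestor, their actions are dependent, and the recursion in Theorem~\ref{ThmTree} no longer applies. Our arguments do not even show that the rate exists in this generality.

\begin{conj}
In every finite acyclic network, $\Rlow_v = \Rup_v$ for all agents $v$.
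\end{conj}

A second question concerns growing generations. We showed that rates are bounded if $\sum_k n_k/k^2 < \infty$. We do not know whether divergence of this series always allows a hierarchy with unbounded rates.

Finally, two of our assumptions are used in an essential way. Symmetry of the signals makes the gain from one more agent in Lemma~\ref{LemPath} equal to the cost of keeping her wrong in Lemma~\ref{LemStay}. Acyclicity makes her signals independent of what she observes. Finding the sharp bound for asymmetric signals, or for hierarchies whose members are themselves strongly connected groups, remains open.

\newpage

\appendix

\section{Proof of Lemma~\ref{LemCalc}}
\label{AppCalc}

The function $\Lambda$ is smooth and strictly convex near $[0,1]$, with $\Lambda(0) = 0$, $\Lambda'(0) = -K$, and $\Lambda''(0) = \sigma^2$. By a change of measure and the symmetry of the signals,
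\begin{equation*}
\E_+ e^{-(1-\lambda)Y} = \E_- e^{\lambda Y} = \E_+ e^{-\lambda Y}.
\end{equation*}
Hence $\Lambda(1 - \lambda) = \Lambda(\lambda)$. In particular, $\Lambda(1) = 0$ and $\Lambda'(1) = K$.

For part (a), note that $I$ is a maximum of affine functions with slopes in $[-1,0]$, so it is nonincreasing and 1-Lipschitz. The concave function $\lambda \mapsto -\lambda x - \Lambda(\lambda)$ vanishes at $\lambda = 0$, where its derivative is $K - x$. Its maximum on $[0,1]$ is therefore zero if $x \ge K$, and positive otherwise.

For part (b), the first equality follows from the definitions, and the second from replacing $\lambda$ by $1 - \lambda$. For fixed $\alpha + \beta$, the function $\Phi$ is convex and even in $\alpha - \beta$, so it is nondecreasing in $|\alpha - \beta|$.

For part (c), suppose that $0 \le r_{k-1} < K$. Part (a) gives $r_k > r_{k-1}$, and part (b) gives
\begin{equation*}
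r_k = \Phi(0, r_{k-1}) = \max_{\lambda \in [0,1]} \{\lambda r_{k-1} - \Lambda(\lambda)\}.
\end{equation*}
The expression in braces is zero at $\lambda = 0$. For $\lambda > 0$, it is strictly less than $\lambda K - \Lambda(\lambda) \le \Phi(0,K) = K$. Thus $r_k < K$. The sequence therefore increases to a limit $r \le K$. By continuity $I(r) = 0$, so $r = K$.

Finally, for small $h > 0$, the maximizer in the definition of $I(K - h)$ solves $\Lambda'(\lambda) = -K + h$. It equals $h/\sigma^2 + O(h^2)$, and so
\begin{equation*}
I(K - h) = \frac{h^2}{2\sigma^2} + O(h^3).
\end{equation*}
The gaps $h_k := K - r_k$ satisfy $h_k = h_{k-1} - I(K - h_{k-1})$ and tend to zero. It follows that
\begin{equation*}
\frac{1}{h_k} - \frac{1}{h_{k-1}} \longrightarrow \frac{1}{2\sigma^2}.
\end{equation*}
Summing over $k$ gives $h_k \sim 2\sigma^2/k$, and then $\Delta_k = I(K - h_{k-1}) \sim 2\sigma^2/k^2$.

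\section{Proof of Lemma~\ref{LemEvent}}
\label{AppEvent}

We may assume that $E$ has positive probability. Write $L$, $X$, and $S$ for the three terms in equation~\eqref{EqnSplit}. On $\cF_{v,t}$, we have $d\P_-/d\P_+ = e^{-L}$. By equation~\eqref{EqnRule}, and regardless of how ties are broken,
\begin{align*}
2\,\P(E \cap \{A_{v,t} \neq \Theta\}) & = \P_+(E \cap \{A_{v,t} = -1\}) + \P_-(E \cap \{A_{v,t} = +1\}) \\
& = \E_+\left[\mathbf{1}_E \min(1, e^{-L})\right] \\
& \le \E_+\left[\mathbf{1}_E\, e^{-\lambda X} e^{-\lambda S}\right] \\
& \stackrel{(a)}{=} e^{t\Lambda(\lambda)}\, \E_+\left[\mathbf{1}_E\, e^{-\lambda S}\right] \\
& \stackrel{(b)}{\le} e^{t\Lambda(\lambda)}\, \P_+(E)^{1-\lambda} \left(\E_+\left[\mathbf{1}_E\, e^{-S}\right]\right)^\lambda.
\end{align*}
Step $(a)$ uses the independence of $X$ from the observed actions, and step $(b)$ is H\"{o}lder's inequality. Since $S$ is the log-likelihood ratio of actions that determine $E$, the last expectation equals $\P_-(E)$.

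\section{Proof of Lemma~\ref{LemPath}}
\label{AppPath}

We show by induction on $k$ that
\begin{equation}
\label{EqnPathInd}
\P(E_t \cap \{A_{v_k, t+k} \neq \Theta\}) \lesssim e^{-(\alpha + r_k)t}.
\end{equation}
Shifting time by a constant does not affect exponents, so we may use \eqref{EqnEvent} at time $t + k$. For $k = 1$, it gives the exponent $\Phi(\alpha, \alpha) = \alpha + r_1$.

Let $k \ge 2$, and divide $E_t$ into the two events
\begin{equation*}
E_{t,\theta} := E_t \cap \{A_{v_{k-1}, t+k-1} = \theta\}, \qquad \theta \in \{-1,+1\}.
\end{equation*}
Both are determined by the actions of $N(v_k)$ before time $t + k$. The assumption on $E_t$ and the induction hypothesis give, respectively,
\begin{equation*}
\P_\theta(E_{t,\theta}) \lesssim e^{-\alpha t}, \qquad \P_{-\theta}(E_{t,\theta}) \lesssim e^{-(\alpha + r_{k-1})t}.
\end{equation*}
By \eqref{EqnEvent} and equation~\eqref{EqnShift}, the probability that $E_{t,\theta}$ occurs and $v_k$ errs at time $t+k$ is $\lesssim e^{-(\alpha + r_k)t}$. Summing over $\theta$ proves \eqref{EqnPathInd}.

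\section{Proof of Lemma~\ref{LemStay}}
\label{AppStay}

By Lemma~\ref{LemCalc}(a), we can choose $y$ with
\begin{equation*}
-K < y < \min(x, K) \qquad \text{and} \qquad I(y) \le I(x) + \frac{\delta}{3}.
\end{equation*}
Since $\Lambda'$ increases from $-K$ to $K$ on $[0,1]$, there is a $\lambda \in (0,1)$ with $\Lambda'(\lambda) = -y$. This $\lambda$ attains the maximum in equation~\eqref{EqnI}, so $I(y) = -\lambda y - \Lambda(\lambda)$. Let $\Q$ be the measure under which the agent's signals are independent with law
\begin{equation*}
d\nu = e^{-\lambda Y - \Lambda(\lambda)}\, d\mu_+.
\end{equation*}
The mean of $Y$ under $\nu$ is $y$. By the strong law of large numbers,
\begin{equation*}
\limsup_{t \to \infty} \frac{X_t + b_t}{t} \le y - x < 0 \qquad \Q\text{-almost surely}.
\end{equation*}
Thus $X_t + b_t$ is eventually negative. There are only countably many choices of a time $T$ and a finite sequence $a_1, \dots, a_T$. For at least one of them, the event
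\begin{equation*}
G := \left\{\tilde A_s = a_s \text{ for } s \le T, \text{ and } X_s + b_s < 0 \text{ for all } s \ge T\right\}
\end{equation*}
therefore has $\Q(G) > 0$. Necessarily $a_T = -1$. Setting $a_s = -1$ for $s > T$, we have $G = \bigcap_t G_t$.

We first bound the probability under $\P_+$. The event $G_t$ depends only on the first $t$ signals, so
\begin{align*}
\P_+(G_t) & = \E_\Q\left[\mathbf{1}_{G_t}\, e^{\lambda X_t + t\Lambda(\lambda)}\right] \\
& \ge e^{-(I(y) + \delta/3)t}\, \Q\left(G \cap \left\{X_t \ge (y - \delta/3)t\right\}\right).
\end{align*}
The last probability tends to $\Q(G) > 0$. Hence $\P_+(G_t) \ge e^{-(I(x) + \delta)t}$ for all large $t$.

Turning to $\P_-$, the density $d\mu_-/d\nu$ is proportional to $e^{-(1-\lambda)Y}$, which is decreasing in $Y$. Therefore, $Y$ is stochastically smaller under $\mu_-$ than under $\nu$. Once the first $T$ signals are fixed, the indicator of $G$ is a nonincreasing function of the later log-likelihood ratios. Its conditional expectation given the first $T$ signals is thus at least as large under $\P_-$ as under $\Q$. Since $\Q(G) > 0$, this conditional expectation is positive on a set of initial signals with positive $\nu^{\otimes T}$-measure. That set also has positive $\mu_-^{\otimes T}$-measure, because $\nu$ and $\mu_-$ are equivalent. We conclude that $\P_-(G) > 0$.

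\end{document}
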